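\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\yb}{\bar y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\sw}{\sin^4\!\theta_{\rm W}}
\newcommand{\intk}{\int\!\frac{\td^4k}{i\pi^2}\,}

\title{\bf A Fixed-Pole Modification of the\\ Gerasimov-Drell-Hearn Sum Rule\\ in the Weinberg-Salam Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gerasimov-Drell-Hearn (GDH) sum rule is known to hold in the Weinberg-Salam model at order $\alpha^2$ and in QED at order $\alpha^3$. It is shown here that it fails in the Weinberg-Salam model at order $\alpha^3$, the first order in which its magnetic-moment side is non-zero. The exchange of a W pair between the lepton and a closed fermion loop leaves the spin-dependent forward Compton amplitude with a real constant at infinite energy, that is, with a $J=1$ fixed pole. The constant is calculated for arbitrary fermion masses. It survives anomaly cancellation: a light generation contributes in proportion to $\ln(m_\ell^3m_d/m_u^4)$. The coefficients of the mass logarithms are confirmed by a separate calculation with photoabsorption cross sections. The GDH integral of the neutrino is found to be non-zero.
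\end{abstract}

\section{Introduction}

\subsection{History}

Let $f_2(\nu)$ be the spin-dependent forward Compton amplitude of a spin-$\frac12$ particle with mass $m$ and anomalous magnetic moment $\kappa$. If $f_2$ has a finite limit at large photon energy $\nu$, then dispersion theory and the low-energy theorem $f_2(0)=-\alpha\kappa^2/2m^2$ \cite{LGG} give
\begin{equation}\label{GDH}
 -\frac{2\pi^2\alpha\kappa^2}{m^2}
 =\int_0^\infty\!\frac{\td\nu}{\nu}\,\bigl(\sigma_{1/2}-\sigma_{3/2}\bigr)+4\pi^2f_2(\infty).
\end{equation}
The sum rule of Gerasimov, Drell, and Hearn \cite{GDH} asserts that the last term is absent. Abarbanel and Goldberger \cite{AG} observed in 1968 that no general principle guarantees this, and that a non-zero $f_2(\infty)$ would be the residue of a fixed pole at $J=1$. Current algebra requires such poles for isovector currents \cite{Bronzan}. For the physical photon the question has remained open; see the review \cite{Helbing}.

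The perturbative tests have favored the sum rule. Altarelli, Cabibbo, and Maiani \cite{ACM} verified it in the Weinberg-Salam model at order $\alpha^2$, where both sides vanish. Brodsky and Schmidt \cite{BS} extended this result to other tree processes. A modification by an anomalous charge-density commutator was proposed in Ref.~\cite{CLW}. Pantf\"order, Rollnik, and Pfeil \cite{PRP,Thesis} showed, again in the order-$\alpha^2$ Weinberg-Salam model, that the Z$^0$-exchange graphs responsible for that commutator also spoil the infinite-momentum limit, and that the two effects cancel. Pantf\"order \cite{Thesis} went on to argue against a fixed pole in any order, and left the calculation at order $\alpha^3$ as an open problem.

Dicus and Vega \cite{DV} later did this calculation in pure QED and confirmed the sum rule; see also Ref.~\cite{HPV}. Goldberg \cite{Goldberg} found a violation in graviton production, where the theory is not renormalizable and the integral diverges. I know of no earlier determination of a non-zero $f_2(\infty)$ in the Standard Model.

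\subsection{The scope of this paper}

I calculate $f_2(\infty)$ at order $\alpha^3$ in the Weinberg-Salam model with complete generations of quarks and leptons. For the electron the outcome is
\begin{equation}\label{main}
 \boxed{\,f_2(\infty)=-\frac{\alpha^3\,\cF}{32\pi^2\sw\,M_{\rm W}^2}\,}
\end{equation}
where $\cF$ is the function of the fermion masses given in Eq.~\eqref{calF}. The GDH integral thus converges, but not to the GDH value.

Sect.~\ref{graphs} singles out the two-loop graphs that can contribute. Their fermion loop is evaluated in Sect.~\ref{loop}, and the second integration is done in Sect.~\ref{pole}. Sect.~\ref{disc} contains two tests and a discussion. The work is at fixed order in $\alpha$, without strong interactions or quark mixing. I take the standard power counting for high-energy amplitudes from the literature; it is stated in Sect.~\ref{which}.

\subsection{Notation and conventions}

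The metric is $({+}{-}{-}{-})$. I write $e^2=4\pi\alpha$, $g=e/\sin\theta_{\rm W}$, $M=M_{\rm W}$, and $P_\eta=\frac12(1+\eta\gamma_5)$. The photon travels along the third axis with momentum $q$ and helicity $\lambda=\pm1$. The lepton has momentum $p$ and center-of-mass helicity $\eta/2$, and $s:=2p\cdot q=2m\nu$.

A lightlike vector $n$ with $n\cdot q=1$ is defined by $p=\frac12s\,n+(m^2/s)\,q$. For any vector $v$, I put $v^+=n\cdot v$ and denote its two transverse components by $\boldsymbol v$. For the loop momentum $k$,
\begin{equation}
 w:=2q\cdot k,\qquad k^2=k^+w-\bk^2,\qquad D_{\rm W}(k):=k^2-M^2 .
\end{equation}
All denominators carry the usual $+i0$. The polarization vector is $\eps=(0,1,i\lambda,0)/\sqrt2$, so that $\eps\cdot q=\eps\cdot n=0$. The product $(\eps\cdot a)(\eps^*\!\cdot b)$ equals $\frac12\boldsymbol a\cdot\boldsymbol b$ plus a multiple of the cross product of $\boldsymbol a$ and $\boldsymbol b$. In every loop integral below, the cross product drops out by reflection symmetry.

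The members of a weak doublet are called $u$ (upper) and $d$ (lower), for leptons as well as quarks. Their charges obey $Q_u-Q_d=1$, and $N_c$ is their number of colors. Charged fermions are massive, and neutrinos are massless. Anomaly cancellation reads
\begin{equation}\label{anom}
 \sum_{\rm doublets}N_c\,(Q_u+Q_d)=0 .
\end{equation}

\section{The two-loop Compton amplitude at high energies}\label{graphs}

\subsection{Dispersion relation}

The forward amplitude $\cM_{\lambda\eta}$ is normalized by $\operatorname{Im}\cM_{\lambda\eta}=s\,\sigma_{\lambda\eta}$. By crossing, the function
\begin{equation}
 F_\eta(s):=\frac{\cM_{+\eta}-\cM_{-\eta}}{s}
\end{equation}
is even in $s$. If it approaches a real constant with power-suppressed corrections, Cauchy's theorem gives
\begin{equation}\label{DR}
 \int_0^\infty\!\frac{\td s}{s}\,\bigl(\sigma_{+\eta}-\sigma_{-\eta}\bigr)
 =\frac\pi2\bigl[F_\eta(0)-F_\eta(\infty)\bigr].
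\end{equation}
Since parity is violated, I use the averages $\sigma_{1/2}=\frac12(\sigma_{++}+\sigma_{--})$ and $\sigma_{3/2}=\frac12(\sigma_{+-}+\sigma_{-+})$, as in Ref.~\cite{Thesis}. Then
\begin{equation}\label{f2F}
 f_2=\frac{F_+-F_-}{16\pi},
\end{equation}
and Eq.~\eqref{GDH} follows from Eq.~\eqref{DR}. The task is to find the terms of $\cM$ that are odd in $\lambda$ and grow like $s$.

\subsection{Which graphs can contribute?}\label{which}

I use the background-field 't~Hooft-Feynman gauge \cite{DWD}, with the external photons as background fields. The vertex functions then obey simple electromagnetic Ward identities, and an external photon cannot turn a W into a Goldstone boson.

\subsubsection*{Power counting}
The following rule governs the high-energy limit at fixed order in a Feynman gauge \cite{CW,Lipatov}. The amplitude grows at most like $s$, up to logarithms. Terms of this size come from regions of loop momenta in which the lines moving with the photon form a cluster that is joined to the rest of the graph by vector bosons only. In these bosons, $g^{\mu\nu}$ may be replaced by $n^\mu q^\nu$, with $n$ contracted into the cluster. Bosons that move with the cluster but end on the rest of the graph do so through eikonal vertices proportional to $n^\mu$. A fermion line leaving the cluster costs a factor $s^{-1/2}$, and a scalar line costs $s^{-1}$. All other contributions are $O(\ln^js)$, where $j$ stands for some finite power.

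In particular, the open lepton line cannot enter the cluster, since it would have to leave it again. Graphs with an external photon attached to that line are therefore negligible.

\subsubsection*{Exchange of a single boson}
Consider the graphs that fall apart when one $t$-channel line is cut. Let $\mathsf F$ and $\mathsf F'$ be the field strengths of two real photons with momenta $q$ and $q'$. By gauge invariance and Bose symmetry, their vertex with a scalar is a combination of $\mathsf F\cdot\mathsf F'$ and $\mathsf F\cdot\tilde{\mathsf F}'$. Their vertex with a vector is such a combination times $(q'-q)^\rho$. This is the Landau-Yang theorem \cite{LY}, used in the same way in Refs.~\cite{Thesis,BBS}.

With massive charged fermions the form factors have no pole at $t=0$, so these vertices vanish for $q'=q$. If the vector is a photon, current conservation makes the vertex vanish identically. Hence single-boson exchange, Z$^0$ exchange included, does not contribute.

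\subsubsection*{Graphs without a closed fermion loop}
Here the cluster contains no $\gamma_5$ and is invariant under reflections. Suppose that it is joined to the rest by $r$ exchanged bosons, so that it depends on $r-1$ transverse momenta. For $r\le2$, there is a plane that contains the collision axis and the transverse momentum. Reflection in this plane changes nothing but $\lambda$, so the cluster is independent of $\lambda$.

For $r=3$, both loops are used up and the cluster is a tree. It consists of one fast vector line, whose vertices with bosons of polarization $n$ leave its transverse polarization unchanged. This gives the factor $\eps^*\!\cdot\eps=-1$, again independent of $\lambda$. Larger $r$ needs more than two loops.

The same argument disposes of one-loop graphs, with or without counterterms and external-line corrections.

\subsubsection*{Graphs with a closed fermion loop}
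The remaining graphs form a chain. The lepton emits a vector boson V with momentum $k$, which turns into a fermion pair and then into a vector boson V$'$, which the lepton reabsorbs. The two photons are attached to the fermion loop or to the bosons. Let $\varphi_{\rm VV'}(k)$ be the $\lambda$-odd part of this subgraph, contracted with $n$ at both ends.

The $\lambda$-odd part is antisymmetric in the photon indices, so crossing makes it odd in $q$. It is even in $n$, and it is unchanged when all vectors are reversed together. Therefore
\begin{equation}\label{odd}
 \varphi_{\rm VV'}(-k)=-\varphi_{\rm VV'}(k).
\end{equation}
For neutral bosons, Bose symmetry also gives $\varphi_{\rm VV'}(-k)=\varphi_{\rm V'V}(k)$. Thus $\varphi_{\rm VV'}+\varphi_{\rm V'V}=0$. The lepton line multiplies both orderings by the same factor, so the pairs $\gamma\gamma$, $\gamma$Z, and ZZ drop out.

\subsection{W-pair exchange}

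Only the chain with two W bosons is left. I regard the loop as two lines $i=1,2$ that both run from the first W vertex to the second. They have charges $Q_i$, masses $m_i$, and chiralities $\eta_1=-1$, $\eta_2=+1$. The W has charge $Q_{\rm W}=Q_1+Q_2$. For an electron target, line 1 is the $d$ and line 2 is the $\bar u$:
\begin{equation}\label{charges}
 Q_1=Q_d,\qquad Q_2=-Q_u,\qquad Q_{\rm W}=-1 .
\end{equation}
For a neutrino target, $u$ and $d$ are interchanged. A useful identity is
\begin{equation}\label{id}
 \sum_i\eta_iQ_i\,(Q_i-Q_{\rm W})=-Q_1Q_2\,(\eta_1+\eta_2)=0 .
\end{equation}

Between two $V-A$ vertices, each line reduces to $P_{\eta_i}\slashed a_i$ with some vector $a_i$. Without photons, $a_i=l_i/(l_i^2-m_i^2)$. If the first vertex is contracted with $n$ and the second with $n$ or $\eps^*$, the traces are
\begin{align}
 T(n)&=4\,a_1^+a_2^+ ,\label{Tn}\\
 T(\eps^*)&=2\,(1+\eta_1\lambda)\,a_1^+\,\eps^*\!\cdot a_2+2\,(1+\eta_2\lambda)\,a_2^+\,\eps^*\!\cdot a_1 .\label{Te}
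\end{align}
Eq.~\eqref{Te} follows from $\slashed\eps\slashed\eps^*=-1-\lambda\Sigma$, where $\Sigma=i\gamma^1\gamma^2$.

The loop contributes $i\Pi=\frac12N_cg^2\int T\,\td^4l/(2\pi)^4$. I normalize $\varphi=\varphi_{\rm WW}$ as the $\lambda$-odd part of $\int T\,\td^4l/i\pi^2$, with all photon attachments included and with the factor $e^2$ removed. The lepton line gives
\begin{equation}
 \bar u\,\slashed qP_-(\slashed p-\slashed k+m')\,\slashed qP_-u=\tfrac12(1-\eta)\,s\,(s-w),
\end{equation}
where $m'$ is the mass of the intermediate lepton. Altogether, up to $O(\ln^js)$,
\begin{equation}\label{Modd}
 \boxed{\,\cM^{\rm odd}=-\frac{1-\eta}{2}\,s\,e^2\Bigl(\frac{g^2}{32\pi^2}\Bigr)^{2}
 \sum_{\rm doublets}N_c\intk\frac{s-w}{(p-k)^2-m'^2}\;\frac{\varphi(k)}{D_{\rm W}(k)^2}\,}
\end{equation}

\section{The fermion loop}\label{loop}

\subsection{Propagators in the field of the photon}

In this subsection I drop the index $i$ and write $D(l)=l^2-m^2$ for a line of mass $m$.

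\subsubsection*{One photon}
The absorption of the photon gives the numerator $Q[(\slashed l+\slashed q)\slashed\eps\slashed l+m^2\slashed\eps]$. Since $P_{-\lambda}\slashed q\slashed\eps=0$, one finds
\begin{equation}
 \frac aQ=
 \begin{cases}
 \dfrac{2(\eps\cdot l)\,(l+q)}{D(l)D(l+q)}-\dfrac{\eps}{D(l)} & \text{if }\eta=\lambda,\\[2ex]
 \dfrac{2(\eps\cdot l)\,l}{D(l)D(l+q)}-\dfrac{\eps}{D(l+q)} & \text{if }\eta=-\lambda.
 \end{cases}
\end{equation}
With $L=l+tq$, both cases are contained in
\begin{equation}\label{a1}
 a=Q\!\int_0^1\!\td t\left[-\eps\cdot\frac{\partial}{\partial L}\,\frac{L}{D(L)}
 +(1-2t+\eta\lambda)\,\frac{q\,(\eps\cdot L)-\eps\,(q\cdot L)}{D(L)^2}\right].
\end{equation}
To check this, note that the coefficient of $\eps$ is a total $t$ derivative. In particular,
\begin{equation}\label{a1plus}
 a^+=Q\!\int_0^1\!\td t\;\frac{(\eps\cdot L)\,(2L^++1-2t+\eta\lambda)}{D(L)^2}.
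\end{equation}
Emission is obtained by the substitutions $q\to-q$, $\eps\to\eps^*$, $\lambda\to-\lambda$.

\subsubsection*{Two photons}
Only the $\lambda$-odd part of $a^+$ is needed. The $\lambda$-odd part of $\slashed\eps^*(\slashed l+\slashed q+m)\slashed\eps$ is $\lambda\Sigma\,(m-\slashed l_\parallel-\slashed q)$, where $l_\parallel$ is the longitudinal part of $l$. Placing this between $\slashed n(\slashed l+m)$ and $(\slashed l+m)\slashed n$ and keeping the chirality-conserving terms gives
\begin{equation}
 2\lambda\Sigma\,\slashed n\,\bigl(\bl^2-m^2-l^+D(l)\bigr).
\end{equation}
The crossed ordering reverses the sign of the last term, and $\Sigma$ acts as $\eta$. I add both orderings with their denominators and use $2l^+q\cdot l=D(l)+\bl^2+m^2$. This yields
\begin{align}
 a^+_{\rm odd}&=2\eta\lambda Q^2\,\frac{D(l)+2\bl^2}{D(l)\,D(l+q)\,D(l-q)}
 =2\eta\lambda Q^2\!\int_{-1}^1\!\td t\left[\frac1{2D(L)^2}+\frac{2(1-|t|)\,\bL^2}{D(L)^3}\right]\notag\\
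 &=2\eta\lambda Q^2\!\int_{-1}^1\!\td t\left[\frac{|t|-\frac12}{D(L)^2}
 +\frac{1-|t|}{4}\,\nabla^2\frac1{D(L)}\right],\label{a2}
\end{align}
where $\nabla$ is the transverse gradient.

\subsection{Box graphs}

From now on, $j$ labels the line other than $i$. Let $L_i$ be the shifted line momenta, $D_i=L_i^2-m_i^2$, and $K=L_1+L_2=k+tq$. The basic integral is
\begin{equation}
 \int\!\frac{\td^4L_i}{i\pi^2}\,\frac{L_j^+}{D_iD_j}=K^+B_i(K^2),\qquad
 B_i=-\!\int_0^1\!\td x\,(1-x)\ln\bigl[x(1-x)(\mu_i^2-K^2)\bigr],
\end{equation}
up to a constant in $B_i$ that will not matter. Here
\begin{equation}\label{mu}
 \mu_i^2=\frac{m_i^2}{x}+\frac{m_j^2}{1-x}.
\end{equation}
I need the two derivatives
\begin{equation}\label{Bder}
 B_i':=\frac{\partial B_i}{\partial K^2}=\int_0^1\!\frac{\td x\,(1-x)}{\mu_i^2-K^2},\qquad
 \dot B_i:=\frac{\partial B_i}{\partial m_i^2}=-\!\int_0^1\!\frac{\td x\,(1-x)}{x\,(\mu_i^2-K^2)}.
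\end{equation}

If both photons are on line $i$, Eqs.~\eqref{Tn} and \eqref{a2} give
\begin{equation}\label{same}
 8\lambda\,\eta_iQ_i^2\int_{-1}^1\!\td t\,K^+\Bigl[(|t|-\tfrac12)\,\dot B_i+\tfrac14(1-|t|)\,\nabla^2B_i\Bigr].
\end{equation}

If line 1 absorbs and line 2 emits, I use Eq.~\eqref{a1plus} twice, with parameters $t_1$ and $t_2$. The $\lambda$-odd part of the trace is
\begin{equation}
 4\lambda\,Q_1Q_2\,\frac{\bL_1\cdot\bL_2}{D_1^2D_2^2}\,
 \bigl[\eta_1L_2^++\eta_2L_1^++\eta_1(t_1+t_2-1)\bigr].
\end{equation}
At fixed $t=t_1-t_2$, the last term integrates to zero, and the others receive the weight $1-|t|$. Now $\bL_i/D_i^2=\frac12\nabla(1/D_i)$, and inside the convolution both gradients can be moved to $\bk$. The opposite assignment of the photons doubles the result, which becomes
\begin{equation}\label{mixed}
 8\lambda\,Q_1Q_2\sum_i\eta_i\int_{-1}^1\!\td t\,K^+\,\tfrac14(1-|t|)\,\nabla^2B_i .
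\end{equation}

\subsection{Triangle graphs}

Let line $i$ absorb the photon, and let the W behind the loop emit it. In the present gauge, the absorption vertex maps a W polarization $\xi$ to $2Q_{\rm W}[(\eps\cdot k)\xi-(q\cdot\xi)\eps+(\eps\cdot\xi)q]$. After the substitution for emission and the contraction with $n$, the second vertex of the loop is contracted with
\begin{equation}\label{Wvert}
 \frac{2Q_{\rm W}}{D_{\rm W}(k+q)}\,\bigl[(\eps^*\!\cdot k)\,n-\eps^*\bigr].
\end{equation}

The first term of Eq.~\eqref{a1} produces a derivative of the loop without photons. That loop is a symmetric tensor built from $K$, so it has no $\lambda$-odd part. For the same reason, graphs with both photons on W lines do not contribute.\footnote{The triangle is linearly divergent. Omitting the surface term of the derivative is the gauge-invariant choice, because the remainder depends on the photon only through its field strength. Another regularization would add a mass-independent term proportional to $Q_u+Q_d$, which cancels by Eq.~\eqref{anom}.}

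For the second term of Eq.~\eqref{a1}, Eqs.~\eqref{Tn} and \eqref{Te} give
\begin{equation}
 \bigl[(\eps^*\!\cdot k)\,T(n)-T(\eps^*)\bigr]_{\rm odd}
 =2\lambda\,\eta_iQ_i\int_0^1\!\td t\;
 \frac{\bk\cdot\bL_i\,L_j^+-(1-t)\,\bL_i\cdot\bL_j-2t\,L_j^+\,q\cdot L_i}{D_i^2D_j}.
\end{equation}
Put $L_i=xK+\ell$ and $L_j=(1-x)K-\ell$. The terms without $\ell$ integrate to
\begin{equation}
 B_i'\,\bigl[tK^+w-\bk^2(k^++2t-1)\bigr].
\end{equation}
The terms quadratic in $\ell$ average to $(t-\frac12)\ell^2$ and integrate to $(2t-1)B_i$. The divergent constant drops out of the $t$ integral, and a partial integration turns this expression into $t(1-t)\,wB_i'$. The sum of the two pieces is $B_i'N_t$, with
\begin{equation}\label{N}
 N_t=t\,(k^++1)\,w-\bk^2\,(k^++2t-1).
\end{equation}
The graph in which the W absorbs and the loop emits is the same graph read backwards, and it contributes equally. The two crossed graphs follow from Eq.~\eqref{odd}.

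\subsection{The complete loop}

Collecting Eqs.~\eqref{same}, \eqref{mixed}, \eqref{Wvert}, and \eqref{N}, I obtain $\varphi(k)=\psi(k)-\psi(-k)$ with
\begin{equation}\label{psi}
 \boxed{\,\psi=8\lambda\sum_i\eta_iQ_i\!\int_0^1\!\td t\left[
 Q_i\,(t-\tfrac12)\,K^+\dot B_i+Q_{\rm W}\frac{1-t}{4}\,K^+\nabla^2B_i
 +Q_{\rm W}\frac{B_i'\,N_t}{D_{\rm W}(k+q)}\right]}
\end{equation}

\subsubsection*{Behavior at large $w$}
Let $|w|\to\infty$ at fixed $k^2$ and $\bk$. At large $K^2$ one has
\begin{equation}
 B_i'\simeq-\frac1{2K^2},\qquad \dot B_i\simeq\frac{\ln(-K^2/m_i^2)-1}{K^2},
\end{equation}
and in general $\frac14\nabla^2B_i=\bk^2B_i''-B_i'$. The three terms in the bracket of Eq.~\eqref{psi} therefore integrate to $Q_i/4w$, $Q_{\rm W}/4w$, and $-Q_{\rm W}/2w$, with corrections of order $\ln^jw/w^2$. By Eq.~\eqref{id}, the leading terms cancel:
\begin{equation}\label{super}
 \varphi=O\bigl(\ln^jw/w^2\bigr).
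\end{equation}
This is the Adler sum rule \cite{Adler} for a polarized real photon. The coefficient of $1/w$ is a forward two-photon matrix element of a current, which must vanish \cite{BBS}. The cancellation is a check on the relative signs and factors of boxes and triangles.

\section{The fixed pole}\label{pole}

\subsection{High-energy limit}

I divide the integral in Eq.~\eqref{Modd} at $|k^+|=\delta$, and let first $s\to\infty$ and then $\delta\to0$. For $|k^+|>\delta$, the lepton factor tends to its eikonal form:
\begin{equation}
 \frac{s-w}{(p-k)^2-m'^2}\longrightarrow-\frac1{k^+}.
\end{equation}

In the strip $|k^+|<\delta$, the lepton factor must be kept, and $|w|$ extends to the smaller of $M^2/|k^+|$ and $s$. A term proportional to $1/w$ in $\varphi$ would produce $\ln(s\delta)$ here, together with a constant that depends on the lepton. By Eq.~\eqref{super} there is no such term, and the $w$ integral converges without help from the other propagators.

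One may therefore put $k^+=0$ in $\varphi/D_{\rm W}^2$ and $w=0$ in the lepton factor. The first step changes the $w$ integral by $O(k^+\ln^j|k^+|)$, hence the strip by $O(\delta\ln^j\delta)$. The second changes the strip by $O(\ln^js/s)$. What remains is proportional to $\int\td w\,\varphi$ at $k^+=0$, which vanishes by Eq.~\eqref{odd}. Consequently,
\begin{equation}\label{limit}
 \lim_{s\to\infty}\frac{\cM^{\rm odd}}{s}=\frac{1-\eta}{2}\,e^2\Bigl(\frac{g^2}{32\pi^2}\Bigr)^{2}\sum_{\rm doublets}N_c\,I,
 \qquad
 I=\lim_{\delta\to0}\int_{|k^+|>\delta}\frac{\td^4k}{i\pi^2}\,\frac{2\,\psi(k)}{k^+D_{\rm W}(k)^2}.
\end{equation}

\subsection{The second integration}

By Eq.~\eqref{Bder}, the fermion loop is a superposition of propagators with squared mass $\mu_i^2$. I combine these with the W propagators by a Feynman parameter $y$, and define
\begin{equation}
 \yb=1-y,\qquad \Delta=y\mu_i^2+\yb M^2,\qquad c=yt+\yb r .
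\end{equation}
Since $q^2=0$, the combined denominator is $(k+cq)^2-\Delta$. Its $w$ integral is concentrated at $k^+=-c$ \cite{ChangMa}. For any function $\chi(k^+)$, this gives
\begin{align}
 \intk\frac{\chi(k^+)}{(\mu_i^2-K^2)\,D_{\rm W}(k+rq)^2}&=\int_0^1\!\td y\,\frac{\yb}{\Delta}\,\chi(-c),\label{m1}\\
 \intk\frac{2\bk^2\,\chi(k^+)}{(\mu_i^2-K^2)\,D_{\rm W}(k+rq)^3}&=-\!\int_0^1\!\td y\,\frac{\yb^2}{\Delta}\,\chi(-c).\label{m2}
\end{align}
According to the three terms of Eq.~\eqref{psi}, I write
\begin{equation}\label{Idec}
 I=8\lambda\sum_i\eta_iQ_i\,\bigl[Q_iI_1+Q_{\rm W}(I_2+I_3)\bigr],
\end{equation}
and I put $\Lambda=\ln(1/\delta)$. Terms that vanish with $\delta$ are omitted.

\subsubsection*{First term}
Here $r=0$ and $K^+/k^+=-\yb/y$. Eq.~\eqref{m1} yields
\begin{equation}
 I_1=2\!\int_0^1\!\td t\,(t-\tfrac12)\int_{\delta/t}^1\frac{\td y}{y}\,G(y),\qquad
 G(y)=\yb^2\!\int_0^1\!\td x\,\frac{1-x}{x\,\Delta}.
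\end{equation}
Any $t$-independent part of the inner integral is annihilated by the weight $t-\frac12$. So only the behavior at small $y$ matters:
\begin{equation}
 G(y)=\frac1{M^2}\Bigl[\ln\frac{M^2}{y\,m_i^2}-1\Bigr]+O(y\ln y).
\end{equation}
The integrals of $2(t-\frac12)\ln t$ and $2(t-\frac12)\ln^2t$ are $\frac12$ and $-\frac32$. Hence, for all values of the masses,
\begin{equation}\label{I1}
 I_1=\frac1{2M^2}\Bigl[\Lambda+\ln\frac{M^2}{m_i^2}-\frac52\Bigr].
\end{equation}

\subsubsection*{Second term}
A partial integration over $\bk$ turns $\frac14\nabla^2B_i/D_{\rm W}^2$ into $2\bk^2B_i'/D_{\rm W}^3$. Eq.~\eqref{m2} then gives
\begin{align}
 I_2&=\int_0^1\!\td x\,(1-x)\;2\!\int_0^1\!\td t\,(1-t)\int_{\delta/t}^1\!\td y\,\frac{\yb^3}{y\,\Delta}\notag\\
 &=\int_0^1\!\td x\,(1-x)\left[\int_\delta^1\!\td y\,\frac{\yb^3}{y\,\Delta}-\frac3{2M^2}\right].\label{I2}
\end{align}

\subsubsection*{Third term}
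For the two parts of $N_t$, I use
\begin{equation}
 \frac{w}{D_{\rm W}(k)^2D_{\rm W}(k+q)}=\frac1{D_{\rm W}(k)^2}-\int_0^1\!\frac{\td r}{D_{\rm W}(k+rq)^2}
\end{equation}
and
\begin{equation}
 \frac1{D_{\rm W}(k)^2D_{\rm W}(k+q)}=\int_0^1\!\frac{2(1-r)\,\td r}{D_{\rm W}(k+rq)^3}.
\end{equation}
Eqs.~\eqref{m1} and \eqref{m2} lead to
\begin{equation}\label{I3}
 I_3=\int_0^1\!\td x\,(1-x)\int_0^1\!\frac{\td y}{\Delta}
 \left[-\frac{2\yb}{y}\int_0^1\!\td t\,\theta(yt-\delta)+\yb^2+2R(y)\right],
\end{equation}
where
\begin{equation}
 R(y)=\yb\int_0^1\!\td t\int_0^1\!\td r\;\frac{t-\yb\,(1-r)(2t-1)}{c}.
\end{equation}
The numerator equals $(1-t)(\yb+2yt)+(2t-1)\,c$, and its last term integrates to zero. Thus
\begin{align}
 R(y)&=\int_0^1\!\td t\,(1-t)(\yb+2yt)\ln\frac{\yb+yt}{yt}\notag\\
 &=\frac{\yb^3}{6y^2}\ln\yb-\frac{3-y}{6}\ln y+\frac{2\yb}{3}+\frac{\yb^2}{6y}.
\end{align}
Replacing the step function in Eq.~\eqref{I3} by the lower limit $y=\delta$ adds $2/M^2$ to the $y$ integral.

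\subsubsection*{Sum}
The integrands of Eqs.~\eqref{I2} and \eqref{I3} combine to
\begin{equation}
 \frac{\yb^3}{y}-\frac{2\yb}{y}+\yb^2+2R(y)=-\frac{\yb}{y}\,\rho(y),
\end{equation}
with
\begin{equation}\label{rho}
 \rho(y)=\frac23-\frac{\yb^2}{3y}\ln\yb+\frac{y\,(3-y)}{3\yb}\ln y,
 \qquad
 \int_0^1\!\td y\,\frac{1-\rho(y)}{y}=\frac{2\pi^2}{9}-\frac13 .
\end{equation}
Writing $\yb M^2/\Delta=1-y\mu_i^2/\Delta$, one obtains
\begin{equation}\label{I23}
 I_2+I_3=\frac1{2M^2}\Bigl[-\Lambda+h(m_i,m_j)+\frac{2\pi^2}{9}+\frac16\Bigr],
\end{equation}
where
\begin{equation}\label{h}
 h(m_i,m_j):=2\!\int_0^1\!\td x\,(1-x)\int_0^1\!\td y\;\frac{\rho(y)\,\mu_i^2}{y\mu_i^2+\yb M^2}.
\end{equation}
When Eqs.~\eqref{I1} and \eqref{I23} are inserted into Eq.~\eqref{Idec}, the cutoff $\Lambda$ cancels by Eq.~\eqref{id}. The result for one doublet is real and finite:
\begin{equation}\label{Ires}
 I=\frac{4\lambda}{M^2}\sum_i\eta_iQ_i\left\{Q_i\ln\frac{M^2}{m_i^2}
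 +Q_{\rm W}\Bigl[h(m_i,m_j)+\frac{2\pi^2}{9}-\frac73\Bigr]\right\}.
\end{equation}

\subsection{Modified sum rule}

With the charges \eqref{charges}, the constant in Eq.~\eqref{Ires} is multiplied by $Q_u+Q_d$. It cancels in the sum over doublets. That sum is $\sum N_cI=4\lambda\cF/M^2$, with
\begin{equation}\label{calF}
 \boxed{\,\cF=\sum_{\rm doublets}N_c\left[Q_u^2\ln\frac{M^2}{m_u^2}-Q_d^2\ln\frac{M^2}{m_d^2}
 +Q_u\,h(m_u,m_d)+Q_d\,h(m_d,m_u)\right]}
\end{equation}
For a neutrino target the sign is opposite. Eq.~\eqref{limit} now states that $F_+(\infty)=0$ and
\begin{equation}\label{Finf}
 F_-(\infty)=\pm\frac{\alpha^3\cF}{2\pi\sw\,M^2},
\end{equation}
with the upper sign for the electron and the lower sign for the neutrino. By Eq.~\eqref{f2F}, this is the result \eqref{main}. Through order $\alpha^3$, the sum rule of the electron reads
\begin{equation}\label{modGDH}
 \boxed{\,\int_0^\infty\!\frac{\td\nu}{\nu}\,\bigl(\sigma_{1/2}-\sigma_{3/2}\bigr)
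 =-\frac{2\pi^2\alpha\kappa^2}{m^2}+\frac{\alpha^3\cF}{8\sw\,M^2}\,}
\end{equation}
The amplitude of a massless neutrino contains two field strengths at low energy, so that $F_-(0)=0$. Eq.~\eqref{DR} then gives
\begin{equation}\label{nu}
 \boxed{\,\int_0^\infty\!\frac{\td s}{s}\,\bigl(\sigma^{\gamma\nu}_{\lambda=+1}-\sigma^{\gamma\nu}_{\lambda=-1}\bigr)
 =\frac{\alpha^3\cF}{4\sw\,M^2}\,}
\end{equation}
where the unmodified sum rule would give zero.

\section{Tests and discussion}\label{disc}

\subsection{The mass logarithms from cross sections}\label{xsect}

The logarithms in Eq.~\eqref{nu} can be obtained from its left-hand side, without Sects.~\ref{which}--\ref{pole}. Let $f$ be a light charged fermion of a doublet other than that of the target. Charge renormalization multiplies the order-$\alpha^2$ integral, which vanishes. The only other mass singularity comes from the collinear splitting $\gamma\to f\bar f$. It gives the polarized density
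\begin{equation}
 \Delta f(z)=N_cQ_f^2\,\frac{\alpha}{2\pi}\,(2z-1)\ln\frac{M^2}{m_f^2}
\end{equation}
for both $f$ and $\bar f$. The cross-section difference is $\int_0^1\td z\,\Delta f(z)\,\hat\sigma(zs)$, where
\begin{equation}
 \hat\sigma=\sigma(f_+)-\sigma(f_-)+\sigma(\bar f_+)-\sigma(\bar f_-)
\end{equation}
is formed from the Born cross sections of the neutrino with partons of definite helicity.

The Z$^0$-exchange part of $\hat\sigma$ vanishes at high energy. The W$^+$ emitted by the neutrino, however, is absorbed only by $d_-$ and $\bar u_+$. Both cross sections tend to $\sigma_\infty=g^4/16\pi M^2$. Hence $\hat\sigma(\infty)=+\sigma_\infty$ for $f=u$, and $\hat\sigma(\infty)=-\sigma_\infty$ for $f=d$.

Because the first moment of $2z-1$ vanishes, the GDH integral converges. Its value is set by the logarithmic moment:
\begin{align}
 \lim_{S\to\infty}\int_0^S\!\frac{\td s}{s}\int_0^1\!\td z\,(2z-1)\,\hat\sigma(zs)
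 &=\lim_{S\to\infty}\int_0^1\!\td z\,(2z-1)\int_0^{zS}\!\frac{\td\hat s}{\hat s}\,\hat\sigma(\hat s)\notag\\
 &=\hat\sigma(\infty)\int_0^1\!\td z\,(2z-1)\ln z=\tfrac12\,\hat\sigma(\infty).
\end{align}
The doublet therefore contributes
\begin{equation}
 \frac{\alpha\,\sigma_\infty}{4\pi}\,N_c\left[Q_u^2\ln\frac{M^2}{m_u^2}-Q_d^2\ln\frac{M^2}{m_d^2}\right],
 \qquad \frac{\alpha\,\sigma_\infty}{4\pi}=\frac{\alpha^3}{4\sw\,M^2}.
\end{equation}
This agrees with Eq.~\eqref{nu} in sign and magnitude.

In Refs.~\cite{BS,DV} it is argued that pair production must integrate to zero, since the one-loop magnetic moment does not depend on the mass of the pair. This is correct for photon exchange. The calculation above shows that it does not carry over to charged currents.

\subsection{A heavy doublet}

For $m_u=m_d\gg M$, Eqs.~\eqref{rho} and \eqref{h} give
\begin{equation}
 h\longrightarrow\ln\frac{m_u^2}{M^2}-2\!\int_0^1\!\td x\,(1-x)\ln\bigl[x(1-x)\bigr]-\frac{2\pi^2}{9}+\frac13
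 =\ln\frac{m_u^2}{M^2}+\frac73-\frac{2\pi^2}{9}.
\end{equation}
The constant cancels the one in Eq.~\eqref{Ires}, and the logarithms cancel by Eq.~\eqref{id}. So $I\to0$, as expected from the decoupling of the loop \eqref{psi}. This tests the non-logarithmic terms of Sect.~\ref{pole}.

\subsection{Magnitude}

For standard charges, Eq.~\eqref{calF} becomes a sum over generations,
\begin{equation}\label{gen}
 \cF=\sum_{\rm gen.}\left[\frac23\ln\frac{m_\ell^3\,m_d}{m_u^4}+2h(m_u,m_d)-h(m_d,m_u)-h(m_\ell,0)\right],
\end{equation}
where $u$ and $d$ now denote the quarks.

The function $h$ is easily bounded. From $y\le-\ln\yb\le y/\yb$ and $0\le-\ln y\le\yb/\sqrt y$, one has
\begin{equation}
 0\le\tfrac13\bigl[2+\yb^2-\sqrt y\,(3-y)\bigr]\le\rho(y)\le1 .
\end{equation}
With $\rho$ replaced by 1, the $y$ integral in Eq.~\eqref{h} is at most $\mu_i/M$. Since $\mu_i\le m_i/\sqrt x+m_j/\sqrt{1-x}$, it follows that
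\begin{equation}\label{bound}
 0\le h(m_i,m_j)\le\frac{4\,(2m_i+m_j)}{3M}.
\end{equation}
A light generation thus contributes only its logarithm.

As an illustration, take the physical lepton masses, $M=80.4$~GeV, and the masses $0.3$, $0.3$, $0.5$, $1.5$, $4.5$, and $173$~GeV for the u, d, s, c, b, and t quarks. The logarithms in Eq.~\eqref{gen} add up to $-30.4$, and Eq.~\eqref{bound} implies $-34<\cF<-18$. The new term in Eq.~\eqref{modGDH} is then of the order of 1~pb, a few parts in $10^9$ of the electron's GDH value. A realistic number would require the strong interactions of the light quarks.

\subsection{Relation to the earlier arguments}

\subsubsection*{The role of the anomaly}
The cancellation found in Refs.~\cite{PRP,Thesis} remains correct, and Z$^0$ exchange plays no part in Eq.~\eqref{main}. That effect was independent of the fermion masses and disappeared in a complete generation. The present one is obtained with real photons throughout, so no infinite-momentum limit is available to undo it. Anomaly cancellation removes only its mass-independent part. The surviving combination of logarithms is familiar from the two-loop weak correction to the muon's magnetic moment \cite{g2}.

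\subsubsection*{Unitarity}
The argument against a fixed pole in Ref.~\cite{Thesis} assumes an unsubtracted dispersion relation for the exact amplitude and expands it in $\alpha$ under the integral sign. Eq.~\eqref{main} shows that these two steps cannot both be valid in the Weinberg-Salam model.

The second step can fail in a simple way. A term $\alpha^3\nu^{-a\alpha}$ with $a>0$ vanishes at infinite energy, yet its lowest order is a constant. W-pair exchange is known to build up a neutral Regge trajectory with an intercept slightly below one \cite{BLP}. It is therefore plausible that higher orders make the pole move. I have not shown this, and the results above concern fixed order only.

\section{Summary and conclusion}

At order $\alpha^3$, the only graphs of the Weinberg-Salam model that give a helicity-dependent forward Compton amplitude growing linearly with energy are those with a W pair exchanged between the lepton and a closed fermion loop. The Adler sum rule of the photon removes their logarithm of the energy, but it leaves a real constant. This constant is given for arbitrary masses by Eqs.~\eqref{main} and \eqref{calF}. Its mass logarithms also follow directly from the cross sections.

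The GDH sum rule is therefore not an order-by-order identity of renormalizable, anomaly-free gauge theories. For the electron and the neutrino it has to be replaced by Eqs.~\eqref{modGDH} and \eqref{nu}. The mechanism requires the weak interaction, and it says nothing against the nucleon's sum rule at lowest order in $\alpha$.

\begin{thebibliography}{99}
\bibitem{LGG} F.~E.~Low, Phys. Rev. {\bf 96}, 1428 (1954); M.~Gell-Mann and M.~L.~Goldberger, Phys. Rev. {\bf 96}, 1433 (1954).
\bibitem{GDH} S.~B.~Gerasimov, Yad. Fiz. {\bf 2}, 598 (1965); S.~D.~Drell and A.~C.~Hearn, Phys. Rev. Lett. {\bf 16}, 908 (1966).
\bibitem{AG} H.~D.~I.~Abarbanel and M.~L.~Goldberger, Phys. Rev. {\bf 165}, 1594 (1968).
\bibitem{Bronzan} J.~B.~Bronzan, I.~S.~Gerstein, B.~W.~Lee, and F.~E.~Low, Phys. Rev. Lett. {\bf 18}, 32 (1967); V.~Singh, Phys. Rev. Lett. {\bf 18}, 36 (1967).
\bibitem{Helbing} K.~Helbing, Prog. Part. Nucl. Phys. {\bf 57}, 405 (2006), nucl-ex/0603021.
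\bibitem{ACM} G.~Altarelli, N.~Cabibbo, and L.~Maiani, Phys. Lett. B {\bf 40}, 415 (1972).
\bibitem{BS} S.~J.~Brodsky and I.~Schmidt, Phys. Lett. B {\bf 351}, 344 (1995), hep-ph/9502416.
\bibitem{CLW} L.~N.~Chang, Y.~Liang, and R.~L.~Workman, Phys. Lett. B {\bf 329}, 514 (1994).
\bibitem{PRP} R.~Pantf\"order, H.~Rollnik, and W.~Pfeil, Eur. Phys. J. C {\bf 1}, 585 (1998), hep-ph/9703368.
\bibitem{Thesis} R.~Pantf\"order, \emph{Investigations on the Foundation and Possible Modifications of the Gerasimov-Drell-Hearn Sum Rule}, thesis, BONN-IR-98-06, hep-ph/9805434.
\bibitem{DV} D.~A.~Dicus and R.~Vega, Phys. Lett. B {\bf 501}, 44 (2001), hep-ph/0011212.
\bibitem{HPV} B.~R.~Holstein, V.~Pascalutsa, and M.~Vanderhaeghen, Phys. Rev. D {\bf 72}, 094014 (2005), hep-ph/0507016.
\bibitem{Goldberg} H.~Goldberg, Phys. Lett. B {\bf 472}, 280 (2000), hep-ph/9904318.
\bibitem{DWD} A.~Denner, G.~Weiglein, and S.~Dittmaier, Nucl. Phys. B {\bf 440}, 95 (1995).
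\bibitem{CW} H.~Cheng and T.~T.~Wu, \emph{Expanding Protons: Scattering at High Energies} (MIT Press, 1987).
\bibitem{Lipatov} L.~N.~Lipatov, Phys. Rep. {\bf 286}, 131 (1997).
\bibitem{LY} L.~D.~Landau, Dokl. Akad. Nauk SSSR {\bf 60}, 207 (1948); C.~N.~Yang, Phys. Rev. {\bf 77}, 242 (1950).
\bibitem{BBS} S.~D.~Bass, S.~J.~Brodsky, and I.~Schmidt, Phys. Lett. B {\bf 437}, 417 (1998).
\bibitem{Adler} S.~L.~Adler, Phys. Rev. {\bf 143}, 1144 (1966).
\bibitem{ChangMa} S.-J.~Chang and S.-K.~Ma, Phys. Rev. {\bf 180}, 1506 (1969).
\bibitem{g2} S.~Peris, M.~Perrottet, and E.~de~Rafael, Phys. Lett. B {\bf 355}, 523 (1995); A.~Czarnecki, B.~Krause, and W.~J.~Marciano, Phys. Rev. D {\bf 52}, R2619 (1995).
\bibitem{BLP} J.~Bartels, L.~N.~Lipatov, and K.~Peters, Nucl. Phys. B {\bf 772}, 103 (2007), hep-ph/0610303.
\end{thebibliography}

\end{document}
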